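\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Per}{\operatorname{Per}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Hodge Projections on Manifolds with Arbitrary Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\cP$ and $\cH$ be the projections onto exact and harmonic $k$-forms on a complete Riemannian manifold. We add to $\cP$ an explicit harmonic projection of finite rank, and prove that the $L^p$-boundedness of the sum depends only on the metric at infinity, up to $o(1)$. Nothing is assumed about curvature, volume growth or heat kernels. Consequently the estimate $\|\cP\omega\|_p\le C\|(I-\cH)\omega\|_p$ of He and Sikora holds on every connected sum whose summands have bounded Hodge projections. For ends $\R^n\times X$, $n\ge1$, we obtain it in every degree for all $1<p<\infty$, together with a weak type $(1,1)$ bound, and we find the exact range of each of the three Hodge projections.
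\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to describe how the $L^p$ behaviour of the Hodge projections on a non-compact manifold is governed by its ends. On one-forms the problem is closely related to the Riesz transform $R=d\Delta^{-1/2}$, because the projection onto exact forms equals $RR^*$; see \cite{AC}. Both operators react to gluing. On $\R^n$ they are bounded for all $1<p<\infty$, whereas on $\R^n\#\R^n$, $n\ge3$, neither is bounded for $p\ge n$ \cite{CCH,He1}. We prove that for the Hodge projection the whole effect of gluing is accounted for by an explicit operator of finite rank. This holds in every degree and for arbitrary ends.

Throughout, $(M,g)$ is a complete oriented Riemannian manifold of dimension $N\ge2$, without boundary and with finitely many components. We study real forms of degree $1\le k\le N-1$, and usually omit the degree from the notation. With $\delta$ the formal adjoint of $d$, Kodaira's decomposition \cite{Kod} reads
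\begin{equation}\label{kodaira}
L^2(\Lambda^k(M))=\overline{dC_c^\infty}\oplus\overline{\delta C_c^\infty}\oplus\{\gamma\in L^2: d\gamma=0,\ \delta\gamma=0\}.
\end{equation}
We write $\cP$, $\cQ$, $\cH$ for the orthogonal projections onto the three summands. An operator on $L^2$ is called bounded on $L^p$ if it satisfies the corresponding inequality on $L^2\cap L^p$.

He and Sikora \cite{HeS} considered the connected sums
\begin{equation}\label{M1}\tag{$\mathrm M_1$}
M=(\R^{n_1}\times X_1)\#\cdots\#(\R^{n_l}\times X_l),\qquad n_*=\min_i n_i\ge3,
\end{equation}
with $X_i$ closed. Their main theorem is the estimate
\begin{equation}\label{main}
\|\cP\omega\|_p\le C\|(I-\cH)\omega\|_p
\end{equation}
for one-forms and $1<p<n_*$. They left open whether the upper bound is sharp. He \cite[Theorem~E]{He3} has recently extended \eqref{main} to all $1<p<\infty$ for one-forms on \eqref{M1}. He also proves it on manifolds with a Sobolev inequality and an integrability condition on the Ricci curvature. Both treatments of \eqref{M1} rest on the resolvent expansion of \cite{HS}.

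For forms of all degrees, Devyver and Kr\"oncke \cite{DK} determined the $L^p$ Hodge decompositions on ALE manifolds of dimension at least three and positive decay order, with modified decompositions outside the range of boundedness. Gluing and perturbation theorems for the Riesz transform and its reverse are known under Sobolev-type inequalities and Ricci lower bounds \cite{Car,Dev,He2}, or under doubling and heat kernel bounds \cite{JL}.

To state our results we need the following notions.

\begin{definition}\label{def}
A \emph{core} of $M$ is a compact domain $K$ with smooth boundary $\Sigma$. Put $E=M\setminus\operatorname{int}K$. Two manifolds $M,M'$ with cores $K,K'$ have \emph{asymptotically isometric ends} if there is a diffeomorphism $\Phi:E\to E'$ such that $|\Phi^*g'-g|_g\to0$ at infinity. They have \emph{isometric ends} if $\Phi^*g'=g$.

A connected manifold $M$ is a \emph{connected sum} $M_1\#\cdots\#M_l$ of connected non-compact manifolds if $M$ and $\bigsqcup M_i$ have isometric ends and each $E_i=M_i\setminus\operatorname{int}K_i$ is connected. Adding thin tubes to the cores, we then assume that each $\Sigma_i=\partial E_i$ is connected.
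\end{definition}

Fix a collar $\cC=(0,5)\times\Sigma\subset E$ with first coordinate $t$, which extends to $0\le t\le5$ with $\{t=0\}=\partial K$. Forms on $\Sigma$ are identified with their pull-backs to $\cC$. Let $\chi\in C^\infty(M)$ depend only on $t$ in $\cC$, vanish on $K\cup\{t\le3\}$, and equal $1$ outside $K\cup\{t<4\}$. Set
\[
Z_\Sigma=\{d\chi\wedge\theta:\ \theta\text{ is a smooth closed $(k-1)$-form on }\Sigma\}.
\]
These forms are closed and compactly supported. Their classes make up the image of the connecting map $H^{k-1}(\Sigma)\to H^k_c(M)$. Hence $\cH Z_\Sigma$ does not depend on the collar or on $\chi$, and its dimension is at most $b_{k-1}(\Sigma)$. Let $\cH_\Sigma$ be the orthogonal projection onto $\cH Z_\Sigma$, and define
\[
\Pi=\cP+\cH_\Sigma .
\]
Objects on $M'$ carry a prime.

\begin{theorem}\label{thmA}
Let $M$ and $M'$ have asymptotically isometric ends. Let $1\le k\le N-1$ and $1<p<\infty$.
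\begin{enumerate}
\item[(i)] $\Pi$ is bounded on $L^p(\Lambda^k(M))$ if and only if $\Pi'$ is bounded on $L^p(\Lambda^k(M'))$.
\item[(ii)] If $\cP'$ is bounded on $L^p(\Lambda^k(M'))$, then $\Pi$ is bounded on $L^p(\Lambda^k(M))$ and \eqref{main} holds for all $\omega\in L^2(\Lambda^k(M))$.
\end{enumerate}
If the ends are isometric, both statements also hold for $p=1$, with weak type $(1,1)$ in place of boundedness and $\|\cP\omega\|_{1,\infty}$ on the left of \eqref{main}.
\end{theorem}

\begin{remark}
One may ask whether \eqref{main} holds on every complete manifold, or at least is itself determined by the ends. Both statements are false, and \eqref{main} is not even preserved by connected sums; see Section~\ref{sec:example}. This is the reason for formulating Theorem~\ref{thmA} in terms of $\Pi$.
\end{remark}

We say that a connected manifold $M$ has \emph{(asymptotically) product ends} if the components $E_1,\dots,E_l$ of $E$ are (asymptotically) isometric to
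\begin{equation}\label{M2}\tag{$\mathrm M_2$}
\bigl(\{x\in\R^{n_i}:|x|\ge1\}\times X_i\bigr)/\Gamma_i,\qquad n_i\ge1.
\end{equation}
Here $X_i$ is closed and connected, and $\Gamma_i\subset O(n_i)\times\operatorname{Isom}(X_i)$ is a finite group acting freely on $S^{n_i-1}\times X_i$. The class contains all the manifolds studied in \cite{HeS}, all ALE manifolds, and manifolds with cylindrical ends ($n_i=1$, $\Gamma_i=\{\pm1\}$).

\begin{theorem}\label{thmB}
If $M$ has asymptotically product ends, then \eqref{main} holds in every degree for all $1<p<\infty$. If $M$ has product ends, then for all $\omega\in L^2(\Lambda^k(M))$ and $1<p<\infty$,
\begin{align*}
\|\cP\omega\|_{1,\infty}&\le C\|(I-\cH)\omega\|_1,\\
\|\cP\omega\|_p&\le C\max(p,p')\,\|(I-\cH)\omega\|_p,
\end{align*}
with $C$ independent of $p$. The order of growth in $p$ is optimal.
\end{theorem}

On these manifolds the ranges of the projections themselves can be read off from the topology. Let $\sigma_i$ be the volume form of $S^{n_i-1}$. For $c\in H^j(\Sigma)$, let $c_i$ be the lift of $c|_{\partial E_i}$ to $S^{n_i-1}\times X_i$. Let $\cW^j$ consist of those $c$ in the image of the restriction map $H^j(M)\to H^j(\Sigma)$ for which
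\[
c_i\in[\sigma_i]\wedge H^{j+1-n_i}(X_i)\ \text{ if } n_i\ge3,\qquad c_i=0\ \text{ if } n_i\le2 .
\]
With the conventions $\min\emptyset=\infty$ and $\infty'=1$, define
\[
m_k=\min\{n_i:\ c_i\ne0\text{ for some }c\in\cW^{N-k}\}.
\]

\begin{theorem}\label{thmC}
Let $M$ have asymptotically product ends and let $1<p<\infty$. On $k$-forms:
\begin{enumerate}
\item[(i)] $\cP$ is bounded on $L^p$ if and only if $m_k'<p<m_k$. If $m_k<\infty$, then $\cP$ is also bounded on the Lorentz spaces $L^{m_k,1}$ and $L^{m_k',\infty}$.
\item[(ii)] $\cQ$ is bounded on $L^p$ if and only if $m_{N-k}'<p<m_{N-k}$.
\item[(iii)] $\cH$ is bounded on $L^p$ if and only if both $\cP$ and $\cQ$ are.
\end{enumerate}
One always has $m_{N-1}=\infty$. If at least two ends have $n_i\ge3$, then $m_1=\min\{n_i:n_i\ge3\}$; otherwise $m_1=\infty$.
\end{theorem}

\begin{remark}
For one-forms on \eqref{M1}, the first sentence of Theorem~\ref{thmB} is He's result, and the range of $\cP$ was found in \cite{He1}. Theorem~\ref{thmC} removes the assumption $\pi_1(M)=0$ from the $L^p$ statements in \cite[Theorems~1.4 and~1.5]{HeS}. For ALE manifolds it recovers the ranges in \cite{DK} with no rate of decay, and it includes dimension two.

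In higher degree a single end can restrict the range. The Riemannian Schwarzschild metric on $\R^2\times S^2$ is asymptotic to $\R^3\times S^1$ and has $m_2=3$. Its three projections on two-forms are therefore bounded exactly for $3/2<p<3$.
\end{remark}

For one-forms we obtain a complete answer for arbitrary summands. Let $\cP_i$ be the Hodge projection of $M_i$. If $M_i$ is non-parabolic, let $G_i$ be its minimal positive Green function with pole in $\operatorname{int}K_i$.

\begin{theorem}\label{thmD}
Let $M=M_1\#\cdots\#M_l$, $k=1$ and $1<p<\infty$. The range of $\cH_\Sigma$ is spanned by the differentials of bounded harmonic functions $h_1,\dots,h_l$, and:
\begin{enumerate}
\item[(i)] $\cP+\cH_\Sigma$ is bounded on $L^p$ if and only if every $\cP_i$ is.
\item[(ii)] $\cP$ is bounded on $L^p$ if and only if every $\cP_i$ is and, in addition, either at most one $M_i$ is non-parabolic, or $dG_i\in L^p(E_i)\cap L^{p'}(E_i)$ for every non-parabolic $M_i$.
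\end{enumerate}
\end{theorem}

\begin{remark}
The Riesz transform is bounded for $1<p\le2$ on every complete non-compact manifold \cite{CJLL}. So for $p>2$ the projection $\cP_i$ is bounded on $L^p$ whenever the Riesz transform of $M_i$ is. For instance, \eqref{main} holds for all $1<p<\infty$ on any connected sum of manifolds with non-negative Ricci curvature \cite{Bak} and of the one-ended manifolds in \cite[Corollary~C]{He3}. The volume growth rates of the summands may be unrelated. We do not reprove the curvature criterion of \cite{He3}, and we claim no new bound for the Riesz transform.
\end{remark}

The proof uses no resolvent. Write $\omega=\Pi\omega+(I-\Pi)\omega$. The correction $\cH_\Sigma$ is chosen so that on the collar the first term is exact and the second is coexact. We cut off their primitives and move both terms to $M'$, where they again form an orthogonal decomposition. This gives an exact identity between $\Pi$ and $\Pi'$ with a compactly supported remainder, which is then controlled by self-adjointness.

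Localisation by cut-offs is classical for the Helmholtz decomposition on exterior domains \cite{SS}. On aperture domains a flux condition plays the role of $\cH_\Sigma$ \cite{FS}. The treatment of small changes of the metric is Meyers' argument \cite{Mey}.

\section{Preliminaries}

Write $\|\cdot\|_{[p]}$ for $\|\cdot\|_p$ if $1<p<\infty$, and for $\|\cdot\|_{1,\infty}$ if $p=1$. An operator $T$ on $L^2$ is \emph{of type $p$} if $\|T\omega\|_{[p]}\le C\|\omega\|_p$ for all $\omega\in L^2\cap L^p$. For $p>1$, a self-adjoint operator is of type $p$ if and only if it is of type $p'$.

\subsection{Local estimates}

A closed $L^2$ form $z$ satisfies $z=\cP z+\cH z$. Hence $\Pi$ is the orthogonal projection onto the closed subspace
\[
V=\overline{dC_c^\infty}+Z_\Sigma ,
\]
which consists of closed forms. It follows that $T\in\{\cP,\Pi\}$ is the identity on $\overline{dC_c^\infty}$, vanishes on $\overline{\delta C_c^\infty}$, and satisfies
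\begin{equation}\label{system}
dT\omega=0,\qquad \delta T\omega=\delta\omega .
\end{equation}

\begin{lemma}\label{interior}
Let $W$ be open and relatively compact, let $A\subset W$ be compact, and let $1\le p<\infty$. If $\gamma\in L^2(W)$ is closed and coclosed on $W$, then $\gamma$ is smooth and
\[
\sup_A|\gamma|\le C\|\one_W\gamma\|_{[p]}.
\]
Consequently, if $T\in\{\cP,\Pi\}$ is of type $p$ and $\omega\in L^2\cap L^p$ vanishes on $W$, then $\sup_A|T\omega|\le C\|\omega\|_p$.
\end{lemma}

\begin{proof}
The form $\gamma$ is harmonic, hence smooth. Bochner's formula gives $\Delta|\gamma|^2\le C|\gamma|^2$ on $W$. The local maximum principle for subsolutions holds with any positive exponent \cite[Theorem~9.20]{GT}, so
\[
\sup_A|\gamma|\le C\Bigl(\int_W|\gamma|^{1/2}\Bigr)^2\le C\|\one_W\gamma\|_{[p]},
\]
since $W$ has finite volume. The last assertion follows from \eqref{system}.
\end{proof}

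\begin{lemma}\label{finite}
If $\cP$ is of type $p$, $1\le p<\infty$, then so is $\Pi$.
\end{lemma}

\begin{proof}
We have $\cH_\Sigma=\sum_a\langle\cdot,\gamma_a\rangle\gamma_a$, a finite sum in which each $\gamma_a$ has the form $\gamma=z-\cP z$ with $z\in Z_\Sigma$. Clearly $\|\gamma\|_{[p]}<\infty$, so it suffices to show that $\gamma\in L^{p'}$. For $p>1$ this holds because $\cP$ is of type $p'$.

Let $p=1$, and let $W$ be a relatively compact neighbourhood of the support of $z$. If $\omega\in L^2\cap L^1$ vanishes on $W$, Lemma~\ref{interior} gives
\[
|\langle\gamma,\omega\rangle|=|\langle z,\cP\omega\rangle|\le C\|\omega\|_1 .
\]
Thus $\gamma$ is bounded outside $W$. Being smooth, it is bounded on $M$.
\end{proof}

\subsection{Closed forms on the collar}

Let $\alpha\in L^2(\Lambda^j(\cC))$ be closed, $1\le j\le N-1$. We define its class $[\alpha]\in H^j(\Sigma)$ by Poincar\'e duality, requiring that
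\begin{equation}\label{class}
\int_\Sigma\theta\wedge[\alpha]=\int_{\cC}d\chi\wedge\theta\wedge\alpha
\end{equation}
for all smooth closed $\theta$ of degree $N-1-j$ on $\Sigma$. The right side vanishes if $\theta$ or $\alpha$ is exact. For smooth $\alpha$ the class is that of its restriction to any slice $\{t\}\times\Sigma$.

\begin{lemma}\label{collar}
If $[\alpha]=0$, then $\alpha=da$ on $\cC$ with $\|a\|_{L^2(\cC)}\le C\|\alpha\|_{L^2(\cC)}$. If $\alpha$ is smooth, so is $a$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha_0(t)+dt\wedge\alpha_1(t)$ and put
\[
J\alpha(t)=\int_0^5\chi'(s)\int_s^t\alpha_1(\tau)\,d\tau\,ds,\qquad \bar\alpha=\int_0^5\chi'(s)\alpha_0(s)\,ds .
\]
Both maps are bounded on $L^2$ and preserve smoothness. The homotopy formula $\alpha=dJ\alpha+Jd\alpha+\bar\alpha$ holds for smooth forms, and hence for distributions. So $\alpha=dJ\alpha+\bar\alpha$, where $\bar\alpha$ is a closed $L^2$ form on $\Sigma$. By \eqref{class} its class is $[\alpha]=0$. Hodge theory on $\Sigma$ now shows that $a=J\alpha+\delta_\Sigma\Delta_\Sigma^{-1}\bar\alpha$ has the required properties.
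\end{proof}

The right side of \eqref{class} is continuous on $L^2$. It vanishes for $\alpha\in dC_c^\infty(M)$, and for $\alpha\in Z_\Sigma$ because $d\chi\wedge d\chi=0$. For $\alpha=*\beta$ it equals $\langle d\chi\wedge\theta,\beta\rangle$. Therefore
\begin{gather}
[\alpha]=0\quad\text{for all }\alpha\in V,\label{Vexact}\\
V^\perp=\{\beta\in L^2:\ \delta\beta=0,\ [*\beta]=0\}.\label{Vperp}
\end{gather}

\subsection{The Hodge projection on a product}

\begin{lemma}\label{model}
Let $Y=\R^n\times X$ with $n\ge1$ and $X$ closed. In every degree, the projection $\cP$ of $Y$ is of type $p$ for all $1\le p<\infty$.
\end{lemma}

\begin{proof}
By interpolation and duality it is enough to take $p=1$. Let $\pi_0$ be the fibrewise projection onto the harmonic forms of $X$. The spectral theorem gives
\[
\cP=\int_0^1d\delta e^{-s\Delta}\,ds+\int_1^\infty d\delta e^{-s\Delta}(I-\pi_0)\,ds+\cP\pi_0e^{-\Delta},
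\]
and $e^{-s\Delta}=e^{-s\Delta_{\R^n}}\otimes e^{-s\Delta_X}$.

The first term equals $\cP(I-e^{-\Delta})$, so it is bounded on $L^2$. The short-time Gaussian bounds for derivatives of the heat kernel show that its kernel $\kappa$ satisfies
\[
|\nabla^j\kappa(z,z')|\le C\rho^{-N-j}e^{-c\rho^2},\qquad \rho=\operatorname{dist}(z,z'),\quad j=0,1 .
\]
Cover $Y$ by the $\mathbb Z^n$-translates of finitely many small charts. In each chart we have a Calder\'on--Zygmund operator with uniform constants, and away from the diagonal the kernel is integrable. Since the charts have bounded overlap, this term is of weak type $(1,1)$; see \cite[Chapter~I]{St}.

For $s\ge1$ the kernel of $e^{-s\Delta_X}(I-\pi_0)$ and its derivatives are $O(e^{-cs})$. Hence the second term is bounded on $L^1$.

Finally, $\pi_0e^{-\Delta}$ is bounded on $L^1$. Its values are sums $\sum_a\omega_a\wedge\theta_a$, where the $\theta_a$ are a basis of harmonic forms on $X$ and the $\omega_a$ are forms on $\R^n$. On such sums $d$ and $\delta$ act only on the $\omega_a$. So $\cP$ acts on each $\omega_a$ as the Euclidean Hodge projection, which is a matrix of second order Riesz transforms and is of weak type $(1,1)$.
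\end{proof}

\section{On the transplantation identity}\label{sec3}

Suppose that $M$ and $M'$ have isometric ends. Identify $E$ with $E'$, and put $L=K\cup\overline{\cC}$ and $L'=K'\cup\overline{\cC}$. A form supported in $E$ can be regarded as a form on either manifold.

\begin{lemma}\label{transplant}
For every $\omega\in L^2(M)$ there is $\eta\in L^2(M')$, supported in $L'$, such that
\begin{equation}\label{T}
\begin{gathered}
\Pi\omega=\Pi'(\one_{M\setminus L}\,\omega+\eta)\quad\text{on }M\setminus L,\\
\|\eta\|_2\le C\bigl(\|\omega\|_{L^2(L)}+\|\Pi\omega\|_{L^2(L)}\bigr).
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
Let $\alpha=\Pi\omega$ and $\beta=\omega-\alpha$. By \eqref{Vexact}, \eqref{Vperp} and Lemma~\ref{collar}, applied to $\alpha$ and $*\beta$, we have $\alpha=da$ and $\beta=\delta b$ on $\cC$, with
\[
\|a\|_{L^2(\cC)}+\|b\|_{L^2(\cC)}\le C\bigl(\|\omega\|_{L^2(L)}+\|\alpha\|_{L^2(L)}\bigr).
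\]
Define
\[
\tilde\alpha=\chi\alpha+d\chi\wedge a,\qquad \tilde\beta=\chi\beta-\iota_{\nabla\chi}b .
\]
These $L^2$ forms vanish near the core, and they equal $d(\chi a)$ and $\delta(\chi b)$ on $\cC$. Outside $K\cup\{t\le4\}$ they equal $\alpha$ and $\beta$. So on either manifold $\tilde\alpha$ is closed, $\tilde\beta$ is coclosed and $[*\tilde\beta]=0$. By \eqref{Vperp}, $\tilde\beta\in V'^\perp$.

We claim that $\tilde\alpha\in V'$. Put $\gamma=(I-\Pi')\tilde\alpha\in V'^\perp$. This form is closed and coclosed, hence smooth. By \eqref{Vperp} and Lemma~\ref{collar}, $\gamma=\delta f$ on $\cC$ for a smooth form $f$. Let $\rho$ be a cut-off like $\chi$, but passing from $0$ to $1$ in $1\le t\le2$. Set
\[
\tilde\gamma=\rho\gamma-\iota_{\nabla\rho}f .
\]
Regarded as a form on $M$, it lies in $V^\perp$, again by \eqref{Vperp}. It coincides with $\gamma$ on the support of $\tilde\alpha$. Since $\alpha\in V$,
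\[
\|\gamma\|_2^2=\langle\tilde\alpha,\gamma\rangle_{M'}=\langle\tilde\alpha,\tilde\gamma\rangle_M=\langle\tilde\alpha-\alpha,\tilde\gamma\rangle_M .
\]
The form $\tilde\alpha-\alpha$ is closed and supported in $K\cup\{t\le4\}$. Choose $\psi(t)$ equal to $1$ near $[0,4]$ and to $0$ near $5$. On that support $\tilde\gamma=\delta(\psi\rho f)$, and $\psi\rho f\in C_c^\infty(\cC)$. So the last pairing vanishes, which proves the claim.

Thus $\Pi'(\tilde\alpha+\tilde\beta)=\tilde\alpha$, and \eqref{T} holds with
\[
\eta=\one_{\cC}\,\chi\omega+d\chi\wedge a-\iota_{\nabla\chi}b.\qedhere
\]
\end{proof}

There is a similar identity for a change of metric. Let $g,g'$ be uniformly equivalent metrics on $M$, and let $M'=(M,g')$, with the same core. The spaces $L^p$ and $V$ are the same for both metrics. Define a bundle endomorphism $A$ by $\langle\alpha,\beta\rangle_{L^2(g)}=\langle A\alpha,\beta\rangle_{L^2(g')}$.

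\begin{lemma}\label{metric}
For every $\omega\in L^2$,
\begin{equation}\label{change}
\Pi\omega=\Pi'\bigl(\omega+(A-I)(I-\Pi)\omega\bigr).
\end{equation}
If $g=g'$ outside a compact set $L$, then \eqref{T} holds with $L'=L$.
\end{lemma}

\begin{proof}
We have $\Pi'A(I-\Pi)\omega=0$ and $\Pi'\Pi\omega=\Pi\omega$. Adding these gives \eqref{change}. For the second assertion take $\eta=\one_L\omega+(A-I)(I-\Pi)\omega$.
\end{proof}

\section{Estimates for the remainder}\label{sec4}

\begin{proposition}\label{transfer}
Suppose that $M$ and $M'$ have isometric ends, or that they are the same manifold with two metrics which agree outside a compact set. If $\Pi'$ is of type $p$, $1\le p<\infty$, then so is $\Pi$.
\end{proposition}

\begin{proof}
By duality we may assume $1\le p\le2$. In both cases \eqref{T} is available. The sets $L$ and $L'$ have finite volume, so \eqref{T} and H\"older's inequality give
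\begin{equation}\label{apriori}
\|\Pi\omega\|_{[p]}\le C\bigl(\|\omega\|_p+\|\omega\|_{L^2(L)}+\|\Pi\omega\|_{L^2(L)}\bigr),\qquad\omega\in L^2\cap L^p.
\end{equation}
Choose relatively compact open sets with $L\subset W_1\subset\overline{W_1}\subset W_2$. It suffices to treat forms that vanish on $W_1$ and forms that vanish outside $W_1$.

\textit{Case 1. The form $\omega$ vanishes on $W_1$.} Let $\nu\in L^2(M)$ be supported in $L$. By \eqref{T}, $\Pi\nu=\Pi'\eta$ on $M\setminus L$, where $\eta$ is supported in $L'$ and $\|\eta\|_2\le C\|\nu\|_2$. Hence
\[
\langle\Pi\omega,\nu\rangle_M=\langle\omega,\Pi\nu\rangle_M=\langle\omega,\Pi'\eta\rangle_{M'}=\langle\Pi'\omega,\eta\rangle_{M'} .
\]
On $M'$ the form $\omega$ vanishes in a fixed neighbourhood of $L'$. By Lemma~\ref{interior} the last pairing is at most $C\|\omega\|_p\|\nu\|_2$. Thus $\|\Pi\omega\|_{L^2(L)}\le C\|\omega\|_p$, and \eqref{apriori} gives $\|\Pi\omega\|_{[p]}\le C\|\omega\|_p$.

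\textit{Case 2. The form $\omega$ vanishes outside $W_1$.} The decomposition \eqref{kodaira} does not require completeness, since the third summand is the orthogonal complement of the first two. Apply it on $W_2$ and extend by zero:
\[
\omega=\alpha+\beta+\nu,\qquad\alpha\in\overline{dC_c^\infty(W_2)},\quad\beta\in\overline{\delta C_c^\infty(W_2)},
\]
where $\nu$ is closed and coclosed on $W_2$. Then $\Pi\omega=\alpha+\Pi\nu$. By Lemma~\ref{interior},
\[
\|\nu\|_2^2=\langle\omega,\nu\rangle\le\|\omega\|_1\sup_{\overline{W_1}}|\nu|\le C\|\omega\|_p\|\nu\|_2 .
\]
So $\|\nu\|_p\le C\|\nu\|_2\le C\|\omega\|_p$. Applying \eqref{apriori} to $\nu$ gives $\|\Pi\nu\|_{[p]}\le C\|\omega\|_p$.

To estimate $\alpha$, embed $W_2$ isometrically in a closed manifold $\widehat M$, by doubling a larger smooth domain and smoothing the metric away from $\overline{W_2}$. The Hodge projection $\widehat{\cP}$ of $\widehat M$ is a classical pseudodifferential operator of order zero, and so it is of type $p$. Since $\alpha=\widehat{\cP}(\omega-\nu)$, we get $\|\alpha\|_{[p]}\le C\|\omega\|_p$.
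\end{proof}

\begin{remark}\label{quotient}
In Lemmas~\ref{finite} and~\ref{transplant} and in Proposition~\ref{transfer}, the space $M'$ enters only through Hilbert space identities and Lemma~\ref{interior}. An orientation is needed only on the collar. So $M'$ may be a finite disjoint union of quotients $Y/\Gamma$, where $\Gamma$ is a finite group of isometries of a complete manifold $Y$, acting freely outside the interior of the core. A form on $Y/\Gamma$ then means an invariant form on $Y$, with norms taken over a fundamental domain. Averaging over $\Gamma$ shows that $\cP'$ is the restriction of the Hodge projection of $Y$ to invariant forms.
\end{remark}

\section{$L^2$ harmonic forms and their periods}

It remains to decide when $\cH_\Sigma$ is bounded. For $1<p<\infty$ let
\[
\Per_p=\{[\zeta]:\ \zeta\in L^p\cap L^{p'}\text{ is a smooth closed $(N-k)$-form on }M\}.
\]
Then $\Per_p\subset\Per_2\subset H^{N-k}(\Sigma)$. By \eqref{Vperp}, for coclosed $k$-forms $\beta_1,\beta_2\in L^2$,
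\begin{equation}\label{same}
\Pi\beta_1=\Pi\beta_2\iff[*\beta_1]=[*\beta_2].
\end{equation}

\begin{lemma}\label{criterion}
Let $1<p<\infty$. Then $\cP$ is bounded on $L^p$ if and only if $\Pi$ is bounded on $L^p$ and $\Per_p=\Per_2$.
\end{lemma}

\begin{proof}
Suppose that $\cP$ is bounded. Then $\Pi$ is bounded by Lemma~\ref{finite}, and $\cH Z_\Sigma=(I-\cP)Z_\Sigma\subset L^p\cap L^{p'}$. If $\beta\in L^2$ is coclosed, then $\Pi\beta=\cH_\Sigma\beta$ is smooth, coclosed and in $L^p\cap L^{p'}$. By \eqref{same}, $[*\Pi\beta]=[*\beta]$. Hence $\Per_2\subset\Per_p$.

Conversely, let $\gamma\in\cH Z_\Sigma$. By assumption there is a coclosed $\beta\in L^p\cap L^{p'}$ with $[*\beta]=[*\gamma]$. By \eqref{same}, $\gamma=\Pi\beta\in L^p\cap L^{p'}$. So the finite rank operator $\cH_\Sigma$ is bounded on $L^p$, and so is $\cP=\Pi-\cH_\Sigma$.
\end{proof}

\begin{lemma}\label{periods}
Let $M$ have asymptotically product ends and let $2\le p<\infty$. Then
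\[
\Per_p=\{c\in\cW^{N-k}:\ c_i=0\text{ whenever }n_i\le p\}.
\]
In particular $\Per_2=\cW^{N-k}$. Each $c\in\cW^{N-k}$ is the class of a smooth closed form which, far out on $E_i$, is $O(|x|^{1-n_i})$ and vanishes if $c_i=0$.
\end{lemma}

\begin{proof}
The statement is unaffected by a uniformly equivalent change of metric, so we may use the product metrics. Let $\zeta\in L^q$, $1<q<\infty$, be smooth and closed, with class $c$. Lift $\zeta|_{E_i}$ to $\{|x|\ge1\}\times X_i$, and write $r=|x|$, $n=n_i$. For a closed form $\theta$ of complementary degree on $S^{n-1}\times X_i$ and any $R>1$,
\[
\Bigl|\int_{S^{n-1}\times X_i}\theta\wedge c_i\Bigr|=\frac1R\Bigl|\int_{R<r<2R}dr\wedge\theta\wedge\zeta\Bigr|\le CR^{\frac n{q'}-1}\,\|\zeta\|_{L^q(r>R)}\sup_{r>R}|\theta| .
\]
Since $\theta$ is bounded, letting $R\to\infty$ shows that $c_i=0$ if $n\le q'$. This always applies when $n=1$.

Suppose $n\ge2$ and $\theta=\sigma_i\wedge\theta_0$, with $\theta_0$ closed on $X_i$. Then $|\theta|\le Cr^{1-n}$, so the right side tends to zero for every $q$. By the K\"unneth formula and Poincar\'e duality, $c_i\in[\sigma_i]\wedge H^*(X_i)$. Taking $q=p'$ proves one inclusion.

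Conversely, let $c\in\cW^{N-k}$, and let $\zeta_0$ be a smooth closed form on $M$ with class $c$. The harmonic representative of $c_i$ on $S^{n_i-1}\times X_i$ is either zero or of the form $\sigma_i\wedge\theta_i$. It is $\Gamma_i$-invariant. So it defines a closed form $\zeta_i=O(r^{1-n_i})$ on $E_i$, and $\zeta_0-\zeta_i=da_i$ on $E_i$ for some smooth $a_i$. The form $\zeta=\zeta_0-\sum_id(\chi a_i)$ has class $c$ and equals $\zeta_i$ far out on $E_i$. Finally, $r^{1-n_i}\in L^q(E_i)$ for all $q>n_i'$. This gives the other inclusion.
\end{proof}

\section{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thmA}]
For isometric ends, (i) is Proposition~\ref{transfer}, including the case $p=1$.

Now let the ends be asymptotically isometric, and let $\Pi'$ be bounded on $L^p$, $1<p<\infty$. Extend $\Phi^*g'$ from $E$ to a smooth metric $g_0$ on $M$. By Proposition~\ref{transfer}, the corresponding projection $\Pi_0$ is bounded on $L^p$.

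Take $\psi\in C_c^\infty(M)$ with $0\le\psi\le1$ and $\psi=1$ on a large compact set. The metric $g_1=\psi g_0+(1-\psi)g$ is then as close to $g_0$ as we wish, uniformly on $M$. Let $\Pi_1$ be its projection. By \eqref{change} for the pair $g_1,g_0$, the form $\beta=(I-\Pi_1)\omega$ satisfies
\[
\beta=(I-\Pi_0)\omega-\Pi_0(A-I)\beta .
\]
Choose $\psi$ so that $\Pi_0(A-I)$ has norm at most $1/2$ on both $L^2$ and $L^p$. For $\omega\in L^2\cap L^p$ the Neumann series for $\beta$ converges in both spaces, so $\Pi_1$ is bounded on $L^p$. Since $g_1=g$ outside a compact set, Proposition~\ref{transfer} shows that $\Pi$ is bounded on $L^p$. The relation between $M$ and $M'$ is symmetric, and (i) follows.

Part (ii) follows from Lemma~\ref{finite} on $M'$, part (i), and the identity
\begin{equation}\label{factor}
\cP=\Pi(I-\cH),
\end{equation}
which holds because $\cP\cH=0$ and $\cH_\Sigma\cH=\cH_\Sigma$.
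\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Take $M'=\bigsqcup_i(\R^{n_i}\times X_i)/\Gamma_i$. By Lemma~\ref{model} and Remark~\ref{quotient}, the preceding proof applies. It shows that $\Pi$ is bounded on $L^p$ for all $1<p<\infty$, and is of weak type $(1,1)$ if $M$ has product ends. In the latter case, Marcinkiewicz interpolation gives $\|\Pi\|_{p\to p}\le C/(p-1)$ for $1<p\le3/2$. The Riesz--Thorin theorem and duality then give $\|\Pi\|_{p\to p}\le C\max(p,p')$ for all $1<p<\infty$. The estimates follow from \eqref{factor}.

For optimality, suppose that \eqref{main} holds with constant $C_p$. Take $a,b\in C_c^\infty(\R^N)$ of degrees $k-1$ and $k+1$. Rescale their coefficients to obtain forms $a_\varepsilon,b_\varepsilon$ supported at scale $\varepsilon$ in a normal chart. The form $\omega=da_\varepsilon+\delta b_\varepsilon$ has $\cH\omega=0$ and $\cP\omega=da_\varepsilon$. Letting $\varepsilon\to0$ yields
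\[
\|da\|_p\le C_p\|da+\delta b\|_p\quad\text{on }\R^N .
\]
Such sums are dense in $L^p(\R^N)$, so $C_p$ is at least the norm of the Euclidean projection. The symbol of that projection is not constant, so off the origin its kernel is non-zero and homogeneous of degree $-N$. Testing on a fixed bump form shows that the norm is at least $c/(p-1)$ for $1<p\le2$. Duality covers $p\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
We have just seen that $\Pi$ is bounded for all $1<p<\infty$. By Lemmas~\ref{criterion} and~\ref{periods}, $\cP$ is bounded on $L^p$, $p\ge2$, exactly when $p<m_k$. Duality gives the range in (i).

Let $m=m_k<\infty$ and $\gamma\in\cH Z_\Sigma$. By Lemma~\ref{periods} and \eqref{same}, $\gamma=\Pi\beta$ for some $\beta\in L^{m',\infty}\cap L^\infty$. In particular $\beta\in L^{m,1}$. By real interpolation, $\Pi$ is bounded on $L^{m',\infty}$ and on $L^{m,1}$, so $\gamma$ lies in both spaces. H\"older's inequality pairs these two spaces. Hence $\cH_\Sigma$, and with it $\cP$, is bounded on each of them.

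The Hodge star conjugates $\cQ$ on $k$-forms to $\cP$ on $(N-k)$-forms, which proves (ii). If $\cH$ is bounded, then so is $\cP$ by \eqref{factor}, and so is $\cQ=I-\cP-\cH$. The converse in (iii) is obvious.

For $n_i\ge3$ we have $H^{2-n_i}(X_i)=0$. So $\cW^1=0$ and $m_{N-1}=\infty$. Finally, $M$ retracts onto the connected domain $K$. The image of $H^{N-1}(M)$ in $H^{N-1}(\Sigma)\simeq\R^l$ therefore consists of the classes with total integral zero. Thus $\cW^{N-1}$ consists of the vectors with sum zero that are supported on $\{i:n_i\ge3\}$, which gives the value of $m_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Put $\chi_i=\one_{E_i}\chi$, so that $Z_\Sigma$ is spanned by the $d\chi_i$. We may assume $0\le\chi\le1$. Let $\Omega_j$ be a smooth exhaustion of $M$, and let $h_{ij}$ be harmonic in $\Omega_j$ and equal to $\chi_i$ outside $\Omega_j$. Then $0\le h_{ij}\le1$. Moreover $d(\chi_i-h_{ij})$ is the orthogonal projection of $d\chi_i$ onto $dH_0^1(\Omega_j)$, so it converges in $L^2$ to $\cP d\chi_i$. A subsequence of $h_{ij}$ converges locally uniformly to a bounded harmonic function $h_i$, and $dh_i=\cH d\chi_i$.

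On $M'=\bigsqcup M_i$ we have $\chi_i-1\in C_c^\infty(M_i)$. Hence $\cH'_\Sigma=0$ and $\Pi'=\bigoplus\cP_i$. Part (i) now follows from Theorem~\ref{thmA}.

For (ii), by Lemma~\ref{criterion} and (i), we may assume that every $\cP_i$ is bounded on $L^p$, and we must decide when $\Per_p=\Per_2$. Identify $H^{N-1}(\Sigma)$ with $\R^l$ by integration over the $\Sigma_i$. For $q\in\{2,p\}$, let $I_q$ be the set of $i$ such that $E_i$ carries a smooth coclosed one-form $\beta_i\in L^q\cap L^{q'}$ with unit flux through $\Sigma_i$. Then
\[
\Per_q=\Bigl\{\phi\in\R^l:\ \sum_i\phi_i=0,\quad\phi_i=0\text{ for }i\notin I_q\Bigr\}.
\]
One inclusion is Stokes' theorem on $K$. For the other, $\delta(\sum\phi_i\chi_i\beta_i)$ has integral zero and compact support in the connected open set $K\cup\cC$. So it is the codifferential of a smooth form compactly supported there, which we subtract. It follows that $\Per_p=\Per_2$ if and only if $I_2$ has at most one element or $I_p=I_2$.

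It remains to show that $i\in I_q$ if and only if $M_i$ is non-parabolic and $dG_i\in L^q(E_i)\cap L^{q'}(E_i)$. We use the following standard facts \cite{Gri}. On a parabolic manifold there are $u_j\in C_c^\infty$, eventually equal to $1$ on each compact set, with $\|du_j\|_2\to0$. On a non-parabolic $M_i$, the function $u=\chi_iG_i$ satisfies $du\in\overline{dC_c^\infty}$, and $\Delta u\in C_c^\infty$ has integral $1$. In particular, for $q=2$ the condition on $dG_i$ is automatic.

The ``if'' part is clear, since $dG_i$ has non-zero flux. Conversely, let $i\in I_q$, and put $\beta=\chi_i\beta_i$ on $M_i$. Then $\delta\beta\in C_c^\infty$ has non-zero integral, and $|\langle\delta\beta,v\rangle|\le\|\beta\|_2\|dv\|_2$ for $v\in C_c^\infty(M_i)$. So $M_i$ is non-parabolic. After multiplying $\beta$ by a constant and adding a compactly supported form, we may assume that $\delta\beta=\Delta u$. Then $du=\cP_i\beta\in L^q\cap L^{q'}$, as required.
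\end{proof}

\section{Further remarks}

\subsection{Summands with non-negative Ricci curvature}

In this case Theorem~\ref{thmD} becomes a condition on volume growth. Let $v_i(r)$ be the volume of the ball of radius $r$ about a fixed point of $M_i$.

\begin{corollary}
Let $M=M_1\#\cdots\#M_l$, where each $M_i$ has non-negative Ricci curvature, and let $2\le p<\infty$. On one-forms, $\cP$ is bounded on $L^p$ if and only if at most one $M_i$ is non-parabolic, or every non-parabolic $M_i$ satisfies
\[
\int_1^\infty\Bigl(\frac r{v_i(r)}\Bigr)^{1/(p-1)}dr<\infty .
\]
\end{corollary}

\begin{proof}
Each $\cP_i$ is bounded on $L^p$ by Bakry's theorem \cite{Bak}. Fix a non-parabolic summand, drop the index, and let $r$ be the distance to the pole $o$ of $G$. The Li--Yau estimates \cite{LY} give the heat kernel bound
\[
|d_xp_s(o,x)|\le Cs^{-1/2}v(\sqrt s)^{-1}e^{-cr^2/s}.
\]
Integrating in $s$ and using volume doubling, we get $|dG|\le C\int_r^\infty d\tau/v(\tau)$.

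For $1<q<\infty$ and $j\ge0$, put $A_j=\{2^j\le r<2^{j+1}\}$ and $a_j(q)=2^jv(2^j)^{-1/q'}$. Then
\[
c\,a_j(q)\le\|dG\|_{L^q(A_j)}\le C\sum_{m\ge j}\Bigl(\frac{v(2^j)}{v(2^m)}\Bigr)^{1/q}a_m(q).
\]
The lower bound follows from H\"older's inequality, since the flux of $dG$ gives $\int_{A_j}|dG|\ge c2^j$. On a connected non-compact doubling manifold, the ratio $v(2^j)/v(2^m)$ decays geometrically in $m-j$. So $dG\in L^q(r\ge1)$ if and only if $\sum_ja_j(q)^q<\infty$.

For $q=p'$ this is the stated integral condition. It implies the condition for $q=p$, because $a_j(p)\le Ca_j(p')$ and $p\ge p'$. Now apply Theorem~\ref{thmD}.
\end{proof}

\subsection{The inequality alone is not determined by the ends}\label{sec:example}

Let $S_0$ be the plane $\mathbb C$ with a conformal metric equal to $|z|^4|dz|^2$ for $|z|\ge1$. Let $S_1$ be the punctured torus $(\mathbb C/4\mathbb Z[i])\setminus\{0\}$ with a conformal metric equal to $|u|^{-8}|du|^2$ for $0<|u|\le1$. Both surfaces are complete, and $z=1/u$ is an isometry between their ends. The ends are cones of angle $6\pi$. It is known that wide cones restrict the range of the Riesz transform \cite{Li}.

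\begin{proposition}
For one-forms and $p=4$, the estimate \eqref{main} fails on $S_0$ and holds on $S_1$. It also fails on a connected sum of two copies of $S_1$.
\end{proposition}

\begin{proof}
For a metric $w^2|dz|^2$ one has $\|\omega\|_p^p=\int|\omega|^pw^{2-p}$, with flat norm and measure on the right. The decomposition \eqref{kodaira} for one-forms is conformally invariant, and points have zero capacity. So the projections are those of the flat plane and the flat torus.

On $S_0$ we have $\cH=0$. Let $\omega=\phi\,dx_1$, where $\phi$ is a radial bump function with non-zero integral. Then $|\cP\omega|=c|z|^{-2}$ for large $z$. Since $\int_{|z|>1}|z|^{-8/3}|z|^{4/3}=\infty$, we have $\cP\omega\notin L^{4/3}(S_0)$. By duality $\cP$ is unbounded on $L^4$, so \eqref{main} fails.

On $S_1$, let $|u|$ denote the flat distance to the puncture. Then $\|\omega\|_4$ is comparable to the flat $L^4$ norm of $f=|u|^2|\omega|$. The condition $\cH\omega=0$ means that $\omega$ has mean zero, and we assume this. The operator $\cP$ is bounded on flat $L^4$. Off the diagonal it has a convolution kernel $\kappa$ with $|\nabla^j\kappa(u)|\le C|u|^{-2-j}$, $j=0,1$.

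For dyadic $r$ and $r\le|u|<2r$, split $\omega=\omega_1+\omega_2+\omega_3$ according to the regions $|u'|<r/4$, $r/4\le|u'|\le4r$ and $|u'|>4r$. The contributions of $\omega_2$ are controlled by the flat $L^4$ bound, and they can be summed over $r$ by bounded overlap. For $\omega_1$, subtract $\kappa(u)$ from $\kappa(u-u')$ and use $\int\omega_1=-\int(\omega_2+\omega_3)$. This gives
\[
|u|^2|\cP(\omega_1+\omega_3)(u)|\le\frac C{|u|}\int_{|u'|<|u|}\frac{f(u')}{|u'|}\,du'+C\int_{|u'|>|u|/8}\frac{f(u')}{|u'|^2}\,du' .
\]
Both kernels are homogeneous of degree $-2$ on $\R^2$. They are bounded on $L^4$ by Schur's test, because $\int_{|u'|<1}|u'|^{-3/2}$ and $\int_{|u'|>1/8}|u'|^{-5/2}$ are finite. So \eqref{main} holds on $S_1$.

Finally, give $\mathbb C\setminus\{0\}$ a conformal metric whose two ends are isometric to the end of $S_0$. In the sense of Definition~\ref{def}, this surface is a connected sum of two copies of $S_1$, and also of two copies of $S_0$. It is conformal to a twice punctured sphere, so $\cH=0$. By Theorem~\ref{thmD} its projection $\cP$ is unbounded on $L^4$, and \eqref{main} fails.
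\end{proof}

\end{document}
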